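# An exact description of the exceptional Brezis–Seeger–Van Schaftingen–Yung spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\gamma\in[-1,0)$, the weak-$L^1$ difference quotient functional of Brezis, Seeger, Van Schaftingen and Yung defines proper subspaces $\dot{BV}(\gamma)\subset\dot{BV}$ and $\dot W^{1,1}(\gamma)\subset\dot W^{1,1}$. Chen, Yang, Yuan and Zhang recently proved that these spaces strictly contain the Hardy–Sobolev space and are not normable. We identify them exactly, by a Littlewood–Paley condition. We then determine all their inclusion relations with the scales $\dot F^1_{1,q}$ and $\dot B^1_{1,q}$, and show that different values of $\gamma$ give incomparable spaces. We prove that the convex envelope of the functional on test functions is equivalent to the total variation when $-1<\gamma<0$, but not when $\gamma=-1$. Finally, we characterize the functions in $W^{1,1}$ that satisfy the associated limit formula.

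## 1. Introduction

### 1.1. Setting and known results

Functions are real-valued and defined on $\mathbb R^N$, $N\ge1$. We write $\|Du\|$ for the total variation of $u$, and put $\Delta_hu(x)=u(x+h)-u(x)$ and $\Delta_h^2=\Delta_h\Delta_h$. For $\gamma<0$ let $d\nu_\gamma=|h|^{\gamma-N}dx\,dh$. For a measurable function $F(x,h)$ put
$$
I_\lambda(F)=\lambda\,\nu_\gamma\{(x,h):|F(x,h)|>\lambda|h|^{1+\gamma}\},\qquad \langle F\rangle=\sup_{\lambda>0}I_\lambda(F).
$$
Regarding $\Delta u$ and $\Delta^2u$ as functions of $(x,h)$, set
$$
[u]_\gamma=\langle\Delta u\rangle,\qquad [u]_{\gamma,2}=\langle\Delta^2u\rangle .
$$
The spaces $\dot{BV}(\gamma)$ and $\dot W^{1,1}(\gamma)$ consist of the $u$ in $\dot{BV}$, respectively $\dot W^{1,1}$, with $[u]_\gamma<\infty$.

Brezis, Seeger, Van Schaftingen and Yung [1, Theorem 1.4] proved that
$$
\|Du\|\lesssim[u]_\gamma\qquad\text{for all }u\in L^1_{\rm loc},\tag{1}
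$$
and that the reverse inequality holds for $\gamma<-1$ but fails for $\gamma\in[-1,0)$. In this exceptional range they also studied the formula
$$
\lim_{\lambda\to0}I_\lambda(\Delta u)=\frac{\kappa_N}{|\gamma|}\|\nabla u\|_1,\qquad \kappa_N=\int_{S^{N-1}}|\omega_1|\,d\omega .\tag{2}
$$
By [1, Theorem 1.1(c)], it holds for $u\in C_c^1$ and fails for generic $u\in\dot W^{1,1}$, while the inequality "$\liminf\ge$" holds for all $u\in\dot W^{1,1}$.

In [1, Section 7A] they asked how the exceptional spaces relate to other function spaces, and whether they are normable. To my knowledge, the best answers so far are those of Chen, Yang, Yuan and Zhang [2]. For $\gamma\in[-1,0)$ they prove:

* the Hardy–Sobolev space $\dot H^{1,1}=\dot F^1_{1,2}$ is strictly contained in $\dot W^{1,1}(\gamma)$ and in $\dot{BV}(\gamma)$;
* neither $\dot W^{1,1}(\gamma)/\mathbb R$ nor $\dot{BV}(\gamma)/\mathbb R$ is normable.

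Their embedding comes from the pointwise inequality of Koskela and Saksman [8]. That inequality characterizes $\dot H^{1,1}$, so the argument cannot reach a larger space.

### 1.2. New results

Fix a real radial Schwartz function $\psi$ with $\hat\psi\in C_c^\infty(\mathbb R^N\setminus\{0\})$ and $\sum_{k\in\mathbb Z}\hat\psi(2^{-k}\xi)=1$ for $\xi\ne0$. Let $\psi_k=2^{kN}\psi(2^k\cdot)$ and $L_ku=\psi_k*u$. For a sequence $g=(g_k)_{k\in\mathbb Z}$ of functions put
$$
\|g\|_w=\sup_{\lambda>0}\ \lambda\sum_k2^{-k\gamma}\,\big|\{x:|g_k(x)|>\lambda2^{-k\gamma}\}\big| .
$$
For $u\in\dot{BV}$ we always write $f_k=2^kL_ku$, and we define
$$
\|u\|_{\dot F^1_{1,q}}=\|(f_k)\|_{L^1(\ell^q)},\qquad \|u\|_{\dot B^1_{1,q}}=\|(f_k)\|_{\ell^q(L^1)},\qquad \|u\|_{\mathcal B(\gamma)}=\|(f_k)\|_w .
$$

The space $\mathcal B(\gamma)$ is the case $s=p=1$ of the scale $\dot{\mathcal B}^s_p(\gamma,\infty)$ of Domínguez, Seeger, Street, Van Schaftingen and Yung [5], whose inhomogeneous version goes back to Krepkogorskiĭ. In [5] this scale is characterized by differences of order $M$ when $1<p<\infty$ and $0<s<M$. Here $p=1$ and $s=M=1$, so both restrictions fail. Related weak-type conditions on wavelet coefficients of $BV$ functions appear in [3].

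**Theorem A (exact description).** *Let $\gamma<0$. For every $u\in\dot{BV}(\mathbb R^N)$,*
$$
[u]_\gamma\ \sim\ \|Du\|+[u]_{\gamma,2}\ \sim\ \|Du\|+\|u\|_{\mathcal B(\gamma)},
$$
*with constants independent of $u$. In particular,*
$$
\dot{BV}(\gamma)=\dot{BV}\cap\mathcal B(\gamma),\qquad \dot W^{1,1}(\gamma)=\dot W^{1,1}\cap\mathcal B(\gamma).
$$

**Theorem B (sharp inclusions).** *Let $\gamma,\gamma_0$ range over $[-1,0)$.*

(a) *For $u\in\dot{BV}$ we have $\|u\|_{\dot B^1_{1,\infty}}\lesssim[u]_\gamma\lesssim\|Du\|+\|u\|_{\dot F^1_{1,\infty}}$.*

(b) *Some compactly supported $u\in W^{1,1}\cap\dot F^1_{1,\infty}$ is not in $\dot H^{1,1}$.*

(c) *Some compactly supported $u$ lies in $\dot W^{1,1}(\gamma)$ for every $\gamma$, but lies neither in $\dot F^1_{1,\infty}$ nor in any $\dot B^1_{1,q}$ with $q<\infty$.*

(d) *For each $\gamma_0$, some compactly supported $u$ lies in $\dot W^{1,1}(\gamma)$ for every $\gamma\neq\gamma_0$ and in $\dot B^1_{1,q}$ for every $q>1$, but has $[u]_{\gamma_0}=\infty$.*

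Thus the strict inclusion of [2] is refined to
$$
\dot H^{1,1}\ \subsetneq\ \dot W^{1,1}\cap\dot F^1_{1,\infty}\ \subsetneq\bigcap_{-1\le\gamma<0}\dot W^{1,1}(\gamma)\ \subsetneq\ \dot W^{1,1}(\gamma_0).
$$
Theorem B also gives the following complete list, for $X=\dot W^{1,1}$ or $X=\dot{BV}$ and $0<q\le\infty$.

| Inclusion | Holds |
|---|---|
| $X\cap\dot F^1_{1,q}\subset X(\gamma)$ | for every $q$ |
| $X\cap\dot B^1_{1,q}\subset X(\gamma)$ | if and only if $q\le1$ |
| $X(\gamma)\subset\dot F^1_{1,q}$ | for no $q$ |
| $X(\gamma)\subset\dot B^1_{1,q}$ | if and only if $q=\infty$ |
| $X(\gamma)\subset X(\gamma_0)$ | if and only if $\gamma=\gamma_0$ |

Next we sharpen non-normability. The largest seminorm on $C_c^\infty$ that is dominated by $[\cdot]_\gamma$ is the convex envelope
$$
[u]^c_\gamma=\inf\Big\{\sum_{j=1}^m[u_j]_\gamma:\ m\ge1,\ u=\sum_{j=1}^mu_j,\ u_j\in C_c^\infty\Big\}.
$$

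**Theorem C (convex envelope).** *Let $N\ge1$.*

(a) *If $-1<\gamma<0$, then $[u]_\gamma^c\sim\|\nabla u\|_1$ for all $u\in C_c^\infty$.*

(b) *There are $u_n\in C_c^\infty$ with $\sup_n\|\nabla u_n\|_1<\infty$ and $[u_n]^c_{-1}\to\infty$.*

Since $[\cdot]_\gamma$ is not controlled by $\|\nabla\cdot\|_1$ on $C_c^\infty$, part (a) implies non-normability for $-1<\gamma<0$. It says more: every bounded linear map from $\dot W^{1,1}(\gamma)$ to a normed space is bounded on test functions by a multiple of $\|\nabla u\|_1$. By (b), this stronger statement is false at $\gamma=-1$.

**Theorem D (limit formula).** *Let $\gamma\in[-1,0)$ and $u\in W^{1,1}$. Then (2) holds if and only if $I_\lambda(\Delta^2u)\to0$ as $\lambda\to0$. This is the case for every $u\in W^{1,1}\cap\dot F^1_{1,\infty}$.*

The main new tool is Proposition 2, an endpoint inequality of Marchaud type that holds at each level $\lambda$.

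## 2. Weak-type tools

Write $\operatorname{avg}_E$ for the mean over $E$, and put
$$
r=\frac{2N}{2N+1},\qquad M_rf=(M|f|^r)^{1/r},\qquad A_k=\{h:2^{-k-1}<|h|\le2^{-k}\},
$$
where $M$ is the Hardy–Littlewood maximal operator. Since $r<1$, the operator $M_r$ is bounded on $L^1$.

**Lemma 1.** *Let $\gamma<0$.*

(i) *If $|F|\le\sum_j|F_j|$, then $\langle F\rangle^{1/2}\le\sum_j\langle F_j\rangle^{1/2}$. The same holds for $\|\cdot\|_w$.*

(ii) *$\langle F\rangle\le\iint|F|\,|h|^{-N-1}dx\,dh$.*

(iii) *If $|F(x,h)|\le|h|G(x)$, then $\langle F\rangle\lesssim\|G\|_1$. Also $\|g\|_w\lesssim\|\sup_k|g_k|\|_1$.*

(iv) *$\|(g_{k+j})_k\|_w=\|g\|_w$ for every $j\in\mathbb Z$.*

(v) *Fix $i\in\{0,1,2\}$. If $|F(x,h)|\le|h|\,|g_k(x+ih)|$ for all $k$ and all $h\in A_k$, then $\langle F\rangle\lesssim\|g\|_w$.*

(vi) *$\|(M_rg_k)_k\|_w\lesssim\|g\|_w$.*

(vii) *If $d_k(x)=\big(\operatorname{avg}_{h\in A_k}|F(x,h)|^r|h|^{-r}\big)^{1/r}$, then $\|d\|_w\lesssim\langle F\rangle$.*

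*Proof.* (i) Discard null terms and suppose that $S=\sum_j\langle F_j\rangle^{1/2}$ is finite. Put $a_j=\langle F_j\rangle^{1/2}/S$. If $|F|>\lambda|h|^{1+\gamma}$, then $|F_j|>a_j\lambda|h|^{1+\gamma}$ for some $j$. Hence $I_\lambda(F)\le\sum_j\langle F_j\rangle/a_j=S^2$. The proof for sequences is identical.

Part (ii) is Chebyshev's inequality. Part (iii) follows from
$$
\lambda\int_{\lambda|h|^\gamma<t}|h|^{\gamma-N}dh=\frac{|S^{N-1}|}{|\gamma|}\,t,\qquad \sum_{k:\ \lambda2^{-k\gamma}<t}\lambda2^{-k\gamma}\le\frac t{1-2^\gamma}.
$$
For (iv), replace $\lambda$ by $\lambda2^{j\gamma}$. For (v), use translation invariance in $x$, the bound $|h|^\gamma\ge2^{-k\gamma}$ on $A_k$, and $\int_{A_k}|h|^{\gamma-N}dh=c\,2^{-k\gamma}$.

For (vi) and (vii), let $\mu$ be the measure on $\mathbb R^N\times\mathbb Z$ equal to $2^{-k\gamma}dx$ on $\mathbb R^N\times\{k\}$. Then $\|g\|_w^r$ is the $L^{1/r,\infty}(\mu)$ quasi-norm of $|2^{k\gamma}g_k(x)|^r$. Likewise $\langle F\rangle^r$ is the $L^{1/r,\infty}(\nu_\gamma)$ quasi-norm of $(|F|/|h|^{1+\gamma})^r$. For all $1<p\le\infty$, the operator $M$ acting in $x$ is bounded on $L^p(\mu)$, and averaging over the annuli $A_k$ is bounded from $L^p(\nu_\gamma)$ to $L^p(\mu)$. By Marcinkiewicz interpolation, both operators are bounded between the corresponding $L^{1/r,\infty}$ spaces. ∎

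Using (iii) for $|h|\le1$ and (ii) for $|h|>1$, we get
$$
[v]_\gamma\le C_R\|v\|_{C^1}\qquad\text{for }v\in C_c^\infty(B(0,R)).\tag{3}
$$

## 3. An endpoint Marchaud inequality

Marchaud's classical argument iterates the identity $2\Delta_h=\Delta_{2h}-\Delta_h^2$. At smoothness one the resulting series has no geometric decay. We instead truncate each difference at its threshold and telescope a bounded quantity. Dyadic iteration of truncated differences is also used in [4], following ideas from [6], to bound these functionals from below. Here we need an upper bound.

**Proposition 2.** *Let $\gamma<0$, $\theta=2^\gamma$ and $\tau=1-\theta$. For every $u\in\dot{BV}$ and $\lambda>0$,*
$$
I_\lambda(\Delta u)\le\frac{2|S^{N-1}|\log2}{\tau}\,\|Du\|+\frac{\theta}{\tau^2}\,I_{\tau\lambda}(\Delta^2u).
$$

*Proof.* We claim that, for real $a,b$ and $T>0$,
$$
\min(|a|,T)+\min(|b|,T)-\min(|a+b|,2\theta T)\ \ge\ \tau T\,\mathbf 1_{\{|a|>T\}}-\theta T\,\mathbf 1_{\{|a-b|>\tau T\}}.\tag{4}
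$$
There are three cases.

* If $|a|,|b|\le T$, the left side is at least $|a|+|b|-|a+b|\ge0$, and the right side is at most $0$.
* If $\max(|a|,|b|)>T$ and $|a-b|\le\tau T$, then $\min(|a|,|b|)\ge\theta T$. The left side is at least $T+\theta T-2\theta T=\tau T$.
* If $\max(|a|,|b|)>T$ and $|a-b|>\tau T$, the left side is at least $T-2\theta T=\tau T-\theta T$.

This proves (4). Now define
$$
\Phi(h)=\frac1{|h|}\int\min\big(|\Delta_hu(x)|,\lambda|h|^{1+\gamma}\big)\,dx .
$$
Since $\|\Delta_hu\|_1\le|h|\,\|Du\|$, we have $0\le\Phi\le\|Du\|$.

Apply (4) with $a=\Delta_hu(x)$, $b=\Delta_hu(x+h)$ and $T=\lambda|h|^{1+\gamma}$. Then $a+b=\Delta_{2h}u(x)$, $b-a=\Delta_h^2u(x)$ and $2\theta T=\lambda|2h|^{1+\gamma}$. Integrating in $x$ and dividing by $|h|$ gives
$$
\tau\lambda|h|^\gamma\,|\{|\Delta_hu|>T\}|\le2\Phi(h)-2\Phi(2h)+\theta\lambda|h|^\gamma\,|\{|\Delta^2_hu|>\tau T\}| .
$$
Integrate this over $\delta<|h|<R$ against the dilation-invariant measure $|h|^{-N}dh$. The terms involving $\Phi$ telescope:
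$$
\int_{\delta<|h|<R}\big(\Phi(h)-\Phi(2h)\big)\frac{dh}{|h|^N}\le\int_{\delta<|h|\le2\delta}\Phi(h)\frac{dh}{|h|^N}\le|S^{N-1}|\log2\;\|Du\|.
$$
Let $\delta\to0$ and $R\to\infty$, and divide by $\tau$. ∎

## 4. Proof of Theorem A

Let $u\in\dot{BV}$. By Sobolev's inequality, $u$ is a constant plus a function in $L^{N/(N-1)}$ (in $L^\infty$ if $N=1$), so $L_ku$ is well defined. Since $\int\psi=0$,
$$
\|f_k\|_1\le2^k\int|\psi_k(h)|\,\|\Delta_hu\|_1\,dh\lesssim\|Du\|.\tag{5}
$$

**Proposition 3.** *We have $[u]_{\gamma,2}\lesssim\|u\|_{\mathcal B(\gamma)}$. More precisely, for every $h\in A_k$ and almost every $x$,*
$$
|\Delta_h^2u(x)|\lesssim|h|\sum_{j\in\mathbb Z}2^{-|j|}\sum_{i=0}^2M_rf_{k+j}(x+ih).\tag{6}
$$

*Proof.* By (5) and $\|\nabla^2L_lu\|_1\lesssim2^l\|Du\|$, we have $\|\Delta_h^2L_lu\|_1\lesssim\min(2^l|h|^2,2^{-l})\|Du\|$. So $\sum_l\Delta_h^2L_lu$ converges absolutely in $L^1$. Taking Fourier transforms shows that its sum is $\Delta_h^2u$.

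We use Peetre's maximal inequality [10, §§1.3.1, 1.4.1]: if $f\in L^1$ has Fourier support in $\{|\xi|\le C2^l\}$, then
$$
|f(x+y)|\lesssim(1+2^l|y|)^{N/r}M_rf(x).
$$
Writing $f$ as its convolution with a Schwartz reproducing kernel at scale $2^{-l}$, we also get $|\nabla^2f(x+y)|\lesssim2^{2l}M_rf(x)$ for $|y|\le2^{1-l}$.

Let $l=k+j$. If $j\le0$, then $|h|\le2^{-l}$, and Taylor's formula gives
$$
|\Delta_h^2L_lu(x)|\lesssim|h|^22^lM_rf_l(x)\le|h|\,2^jM_rf_l(x).
$$
If $j>0$, then
$$
|\Delta_h^2L_lu(x)|\le2^{1-l}\sum_{i=0}^2|f_l(x+ih)|\lesssim|h|\,2^{-j}\sum_{i=0}^2M_rf_l(x+ih).
$$
This proves (6). By Lemma 1(iv)–(vi), the term with index $j$ in (6) has $\langle\cdot\rangle\lesssim2^{-|j|}\|u\|_{\mathcal B(\gamma)}$. Now sum using Lemma 1(i). ∎

Weak $L^1$ is not stable under averaging, so the next estimate cannot be obtained by integrating $\Delta_hu$ against $\psi_k$. We use the standard device of telescoping medians.

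**Proposition 4.** *We have $\|u\|_{\mathcal B(\gamma)}\lesssim[u]_\gamma$.*

*Proof.* Define $d_k$ as in Lemma 1(vii) with $F=\Delta u$, so that $\|d\|_w\lesssim[u]_\gamma$. Say that a cube has *order $l$* if its diameter is $2^{-l}/8$. Let $m_P$ be a median of $u$ on the cube $P$. For every $c\in\mathbb R$ we have $|u-c|\ge|m_P-c|$ on at least half of $P$. Hence
$$
|m_P-c|^s\le2\operatorname{avg}_P|u-c|^s\qquad(s>0).\tag{7}
$$

Let $P$ have order $l$, and let $P^+=P+\frac342^{-l}e_1$. If $x\in P$ and $z\in P^+$, then $z-x\in A_l$. For each dyadic child $P'$ of $P$, (7) therefore gives
$$
|m_{P'}-m_P|^r\lesssim\inf_c\operatorname{avg}_P|u-c|^r\le\operatorname{avg}_{z\in P^+}\operatorname{avg}_{x\in P}|u(x)-u(z)|^r\lesssim2^{-lr}\operatorname{avg}_Pd_l^r .
$$

Let $Q$ have order $k$, and let $\mathcal D_j$ be the family of its $2^{jN}$ dyadic subcubes of generation $j$. By (7), medians on cubes shrinking to a Lebesgue point $x$ converge to $u(x)$. Telescoping, and then using $\sum a_P^{1/r}\le(\sum a_P)^{1/r}$, we obtain
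$$
\begin{aligned}
2^k\operatorname{avg}_Q|u-m_Q|&\lesssim\sum_{j\ge0}2^{-j(N+1)}\sum_{P\in\mathcal D_j}\big(\operatorname{avg}_Pd_{k+j}^r\big)^{1/r}\\
&\le\sum_{j\ge0}2^{-j(N+1-N/r)}\big(\operatorname{avg}_Qd_{k+j}^r\big)^{1/r}.
\end{aligned}
$$
Here $N+1-N/r=\frac12$. Fix $x$ and let $Q_k$ be the cube of order $k$ centred at $x$. Then
$$
\Omega_k(x):=2^k\operatorname{avg}_{Q_k}|u-m_{Q_k}|\lesssim\sum_{j\ge0}2^{-j/2}M_rd_{k+j}(x).
$$

By (7) with $s=1$, we have $|m_{Q_{l+1}}-m_{Q_l}|\lesssim2^{-l}\Omega_l(x)$. Since $\psi$ has mean zero and decays rapidly,
$$
|f_k(x)|\lesssim2^k\sum_{n\ge0}2^{-3n}\operatorname{avg}_{Q_{k-n}}|u-m_{Q_k}|\lesssim\sum_{n\ge0}2^{-3n}\sum_{i=0}^n2^i\Omega_{k-i}(x).
$$
Thus $|f_k|\lesssim\sum_{i,j\ge0}2^{-2i-j/2}M_rd_{k-i+j}$. Parts (i), (iv) and (vi) of Lemma 1 give $\|(f_k)\|_w\lesssim\|d\|_w$. ∎

Combining Propositions 2, 3 and 4 with (1), we get
$$
[u]_\gamma\lesssim\|Du\|+[u]_{\gamma,2}\lesssim\|Du\|+\|u\|_{\mathcal B(\gamma)}\lesssim[u]_\gamma .
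$$
This proves Theorem A. ∎

## 5. Proof of Theorem B

The first inequality in (a) follows from (5) and (1). The second follows from Theorem A and Lemma 1(iii). It remains to construct the examples.

### 5.1. Mollification

Fix $0\le\phi\in C_c^\infty(B(0,1))$ with integral $1$. Put $\phi_\varepsilon=\varepsilon^{-N}\phi(\cdot/\varepsilon)$ and $u_\varepsilon=u*\phi_\varepsilon$.

**Lemma 5.** *For $u\in\dot{BV}$ and $\gamma<0$ we have, uniformly in $\varepsilon>0$,*
$$
\big\langle\Delta u_\varepsilon-\mathbf 1_{\{|h|>\varepsilon\}}\Delta u\big\rangle\lesssim\|Du\|.
$$
*In particular, $[u_\varepsilon]_\gamma\lesssim[u]_\gamma$.*

*Proof.* For $|h|\le\varepsilon$ we have $|\Delta_hu_\varepsilon(x)|\lesssim|h|\,\varepsilon^{-N}|Du|(B(x,2\varepsilon))$, and Lemma 1(iii) applies. For $|h|>\varepsilon$, apply Lemma 1(ii) together with $\|u_\varepsilon-u\|_1\le\varepsilon\|Du\|$. The last assertion follows from Lemma 1(i) and (1). ∎

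### 5.2. Cantor functions

Cantor sets of dimension $1+\gamma$ were used for counterexamples in [1]. We also need the fact that no other dimension obstructs the finiteness of $[\cdot]_\gamma$.

For $0<\alpha<1$ put $\rho=2^{-1/\alpha}<\frac12$. Let $K\subset[0,1]$ be the Cantor set generated by $t\mapsto\rho t$ and $t\mapsto\rho t+1-\rho$, and let $\sigma$ be its natural probability measure. For $\alpha=0$ let $K=\{0\}$ and let $\sigma$ be the unit mass at $0$. In both cases, with constants depending on $\alpha$,
$$
\sigma((a-t,a+t))\sim t^\alpha,\qquad|\{\operatorname{dist}(\cdot,K)<t\}|\sim t^{1-\alpha}\qquad(a\in K,\ 0<t\le3).\tag{8}
$$
Fix $\eta\in C_c^\infty(\mathbb R^N)$ with $\eta=1$ on $[-2,3]^N$. Put $g(t)=\sigma((-\infty,t])$ and
$$
V(x)=V^\alpha(x)=g(x_1)\eta(x).
$$
This is a compactly supported function of bounded variation. We write $x=(x_1,x')$ and $Y=[0,1]^{N-1}$. If $N=1$, then $Y$ is a single point of measure $1$.

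**Lemma 6.** *Let $0\le\alpha<1$, $\gamma\in[-1,0)$ and $0<\varepsilon\le\frac12$.*

(a) *If $\gamma\ne\alpha-1$, then $[V_\varepsilon]_\gamma\le C_\gamma D_\alpha/|1+\gamma-\alpha|$. Here $C_\gamma$ is independent of $\alpha,\varepsilon$, and $D_\alpha$ is independent of $\gamma,\varepsilon$.*

(b) *$[V]_{\alpha-1}=\infty$, and $[V_\varepsilon]_{\alpha-1}\ge c_\alpha\log(1/\varepsilon)-C_\alpha$ with $c_\alpha>0$.*

(c) *$\|V_\varepsilon\|_{\dot B^1_{1,q}}\le C_\alpha(\log(1/\varepsilon))^{1/q}$ for $q\ge1$.*

(d) *If $\alpha>0$, then $V\notin\dot F^1_{1,\infty}$ and $V\notin\dot B^1_{1,q}$ for $q<\infty$.*

*Proof.* (a) By Lemma 5 it suffices to bound $[V]_\gamma$. By Lemma 1(ii), the range $|h|>1$ contributes at most $C\|V\|_1$. For $|h|\le1$ write
$$
\Delta_hV(x)=g(x_1+h_1)\Delta_h\eta(x)+\eta(x)\big(g(x_1+h_1)-g(x_1)\big).
$$
Lemma 1(iii) handles the first term. By (8), the second term is at most $D|h|^\alpha$ in absolute value, and it vanishes outside a set of $x$ of measure at most $D|h|^{1-\alpha}$. The constant $D$ does not depend on $\gamma$. Put $s=1+\gamma-\alpha$, so that $0<|s|<1$. The value of $I_\lambda$ on the second term is at most
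$$
D|S^{N-1}|\int_0^\infty\lambda t^s\,\mathbf 1_{\{\lambda t^s<D\}}\frac{dt}t=\frac{D^2|S^{N-1}|}{|s|}.
$$

(b) Let $\gamma=\alpha-1$. Take $|h|<1$ with $h_1>|h|/2$. Take $x$ with $x'\in Y$ and $\operatorname{dist}(x_1+h_1/2,K)<h_1/4$. By (8), these $x$ form a set of measure $\gtrsim|h|^{1-\alpha}$, and for each of them
$$
\Delta_hV(x)=\sigma((x_1,x_1+h_1])>c|h|^{\alpha}=c|h|^{1+\gamma}.
$$
Hence $I_c(\mathbf 1_{\{|h|>\varepsilon\}}\Delta V)\gtrsim\log(1/\varepsilon)$. This gives the first assertion, and Lemma 5 gives the second.

(c) Bounding in turn by $\|V\|_1$, $\|DV\|$ and $\|\nabla^2V_\varepsilon\|_1$, we get $\|2^kL_kV_\varepsilon\|_1\lesssim\min(2^k,1,2^{-k}/\varepsilon)$. Take the $\ell^q$ norm in $k$.

(d) The first assertion follows from (b) and Theorem B(a). Suppose that $V\in\dot B^1_{1,q}$ with $q<\infty$. Then $\|f_k\|_1$ is bounded and tends to $0$ as $k\to\infty$. Integrating (6) gives $\|\Delta_h^2V\|_1=o(|h|)$ as $h\to0$.

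On the other hand, let $t=(1-2\rho)\rho^n$, and let $a$ be the left endpoint of one of the $2^n$ intervals of generation $n$ in the construction of $K$. Then $(a-2t,a)$ does not meet $K$. For $x_1\in(a-\frac32t,a-t)$ and $x'\in Y$, (8) gives
$$
\Delta^2_{te_1}V(x)\ge\sigma([a,a+t/2])\gtrsim2^{-n}.
$$
These $2^n$ ranges of $x_1$ are disjoint, so $\|\Delta_{te_1}^2V\|_1\gtrsim t$ for every $n$. This is a contradiction. ∎

### 5.3. A gliding hump

Let $W$ be the Banach space of $W^{1,1}$ functions supported in a fixed closed ball that contains $\operatorname{supp}\eta+B(0,1)$. The quasi-norms $[\cdot]_\gamma$, $\|\cdot\|_{\dot B^1_{1,q}}$ and $\|\cdot\|_{\dot F^1_{1,q}}$ are finite on $C_c^\infty$. By Fatou's lemma they are lower semicontinuous under $L^1$ convergence.

**Lemma 7.** *For each $n\ge1$, let $p_n$ be one of these quasi-norms and let $\delta_n>0$. Let $\mathcal A_n\subset C_c^\infty$ be a bounded subset of $W$ on which $p_n$ is unbounded. Then there are $v_n\in\mathcal A_n$ and $0<c_n\le\delta_n$ such that $u=\sum_nc_nv_n$ converges in $W$ and $p_n(u)>n$ for all $n$.*

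*Proof.* Put $s_0=0$ and $R_0=1$. Given $s_{n-1}$ and $R_{n-1}$, choose $0<c_n\le\delta_n$ with $c_n\sup_{v\in\mathcal A_n}\|v\|_W\le R_{n-1}/2$. Since $p_n(s_{n-1})<\infty$, we can choose $v_n\in\mathcal A_n$ so that $s_n=s_{n-1}+c_nv_n$ has $p_n(s_n)>n$. By lower semicontinuity there is $0<R_n\le R_{n-1}/2$ such that $p_n>n$ on the closed ball of $W$ with centre $s_n$ and radius $R_n$. These balls are nested, and $u$ is their common point. ∎

**Proof of Theorem B(b).** By Piranian [9] and Kahane [7], there is a continuous nondecreasing function $z$ on $\mathbb R$ with $z(t+1)=z(t)+1$, with $z'=0$ almost everywhere, and with $\|\Delta_t^2z\|_\infty\le C|t|$ for all $t$.

Put $Z(x)=z(x_1)\eta(x)$. Then $Z\in\dot{BV}$ and $DZ$ has a nonzero singular part. Hence $Z\notin\dot H^{1,1}$, that is, $\|Z\|_{\dot F^1_{1,2}}=\infty$.

We also have $\|\Delta_h^2Z\|_\infty\lesssim|h|$. Since $\psi$ is even and has mean zero,
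$$
2^kL_kZ(x)=2^{k-1}\int\psi_k(h)\,\Delta_h^2Z(x-h)\,dh,
$$
which is bounded uniformly in $k$ and $x$. For large $|x|$, the bound $|\psi(y)|\lesssim|y|^{-N-1}$ gives $|2^kL_kZ(x)|\lesssim|x|^{-N-1}$ uniformly in $k$. Thus $Z\in\dot F^1_{1,\infty}$.

The set $\mathcal A=\{Z_\varepsilon:0<\varepsilon\le\frac12\}$ is therefore bounded in $W$ and in $\dot F^1_{1,\infty}$. By lower semicontinuity it is unbounded in $\dot F^1_{1,2}$. Lemma 7, with $\mathcal A_n=\mathcal A$, $p_n=\|\cdot\|_{\dot F^1_{1,2}}$ and $\delta_n=4^{-n}$, gives the required $u$.

**Proof of Theorem B(c).** Put
$$
\alpha_n=\frac n{n+1},\qquad\mathcal A_n=\{V^{\alpha_n}_\varepsilon:0<\varepsilon\le\tfrac12\},\qquad\delta_n=\frac{4^{-n}}{D_{\alpha_n}}.
$$
Let $p_n$ be the $\dot F^1_{1,\infty}$ norm for odd $n$ and the $\dot B^1_{1,n}$ norm for even $n$. By Lemma 6(d) and lower semicontinuity, Lemma 7 applies. The resulting $u$ is not in $\dot F^1_{1,\infty}$. Since $\ell^q$ norms decrease in $q$, it is in no $\dot B^1_{1,q}$ with $q<\infty$.

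Fix $\gamma\in[-1,0)$. For large $n$ we have $|1+\gamma-\alpha_n|\ge|\gamma|/2$, so Lemma 6(a) gives $[c_nv_n]_\gamma\lesssim4^{-n}$. The finitely many other terms are test functions. Lemma 1(i) now gives $[u]_\gamma<\infty$.

**Proof of Theorem B(d).** Let $\alpha=1+\gamma_0$ and
$$
\mathcal A=\Big\{\frac{\log m}{m}\,V^\alpha_{2^{-m}}:\ m\ge2\Big\}.
$$
This set is bounded in $W$. By Lemma 6 it is bounded for $[\cdot]_\gamma$ for each $\gamma\ne\gamma_0$, and in $\dot B^1_{1,q}$ for each $q>1$, but it is unbounded for $[\cdot]_{\gamma_0}$. Apply Lemma 7 with $\mathcal A_n=\mathcal A$, $p_n=[\cdot]_{\gamma_0}$ and $\delta_n=4^{-n}$. Then $[u]_{\gamma_0}=\infty$. The other quasi-norms of $u$ are finite by Lemma 1(i) and the triangle inequality. ∎

## 6. Proof of Theorem C

### 6.1. The case $-1<\gamma<0$

The bound $\|\nabla u\|_1\lesssim[u]^c_\gamma$ follows from (1) and the triangle inequality in $L^1$.

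For the converse, let $E$ be a bounded set of finite perimeter. Since $|\Delta_h\mathbf 1_E|$ takes only the values $0$ and $1$,
$$
I_\lambda(\Delta\mathbf 1_E)=\lambda\int_{\lambda|h|^{1+\gamma}<1}\|\Delta_h\mathbf 1_E\|_1\,|h|^{\gamma-N}dh\le\frac{|S^{N-1}|}{1+\gamma}\,\|D\mathbf 1_E\|.
$$
By Lemma 5, $[\mathbf 1_E*\phi_\varepsilon]_\gamma\lesssim\|D\mathbf 1_E\|$ uniformly in $\varepsilon$.

Fix $u\in C_c^\infty$. By the Hahn–Banach theorem there is a linear functional $\Lambda$ on $C_c^\infty$ with $\Lambda(u)=[u]^c_\gamma$ and $|\Lambda(v)|\le[v]_\gamma^c\le[v]_\gamma$ for all $v$. By (3), $\Lambda$ is a distribution. Hence $H_\varepsilon(y)=\Lambda(\phi_\varepsilon(\cdot-y))$ is smooth, and $\Lambda(v*\phi_\varepsilon)=\int vH_\varepsilon$ for every compactly supported $v\in L^1$.

The layer-cake formula, Fubini's theorem and the coarea formula now give
$$
\begin{aligned}
\Lambda(u_\varepsilon)&=\int_0^\infty\Big(\Lambda(\mathbf 1_{\{u>t\}}*\phi_\varepsilon)-\Lambda(\mathbf 1_{\{u<-t\}}*\phi_\varepsilon)\Big)dt\\
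&\lesssim\int_0^\infty\Big(\|D\mathbf 1_{\{u>t\}}\|+\|D\mathbf 1_{\{u<-t\}}\|\Big)dt=\|\nabla u\|_1 .
\end{aligned}
$$
Letting $\varepsilon\to0$ gives $[u]_\gamma^c\lesssim\|\nabla u\|_1$. ∎

### 6.2. The case $\gamma=-1$

For $v\in C_c^\infty$ and $n\ge20$ put
$$
b(s,y)=v(e^{-s},y)-v(-e^{-s},y),\qquad\Lambda_n(v)=\int_1^n\int_Yb(s,y)\,dy\,\frac{ds}s .
$$
We claim that
$$
|\Lambda_n(v)|\lesssim(\log\log n)\,[v]_{-1}.\tag{9}
$$
Since $\Lambda_n$ is linear, (9) implies the same bound with $[v]^c_{-1}$ in place of $[v]_{-1}$. Take $u_n=V^0_\varepsilon$ with $\varepsilon=e^{-n}$. Then $\|\nabla u_n\|_1\le\|DV^0\|$. For this function $b=1$ on $[1,n]\times Y$, so $\Lambda_n(u_n)=\log n$. Therefore
$$
[u_n]^c_{-1}\gtrsim\frac{\log n}{\log\log n}\to\infty .
$$

It remains to prove (9). Normalize $[v]_{-1}=1$ and put $G(y)=\int_{\mathbb R}|\partial_1v(t,y)|\,dt$. Then $|b(s,y)|\le G(y)$. By (1) and Sobolev's inequality, $\int_YG\lesssim1$ and $\|v\|_{N/(N-1)}\lesssim1$.

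We first show that
$$
|\{(s,y)\in\mathbb R\times Y:|b(s,y)|>\lambda\}|\lesssim1/\lambda.\tag{10}
$$
Let
$$
J(x)=\int\mathbf 1_{\{|v(z)-v(x)|>\lambda/2\}}\,|z-x|^{-N-1}dz,
$$
so that $\int J\le2/\lambda$. Suppose that $|b(s,y)|>\lambda$, and put $t=e^{-s}$. For every $z\in B((0,y),t)$, the value $v(z)$ differs by more than $\lambda/2$ from at least one of $v(t,y)$ and $v(-t,y)$. Also $z$ lies within $2t$ of both points $(\pm t,y)$. Hence $J(t,y)+J(-t,y)\gtrsim1/t$. Integrating in $(t,y)$ and using $|ds|=dt/t$ gives (10).

Put $a=\log n$. We split $[1,n]\times Y$ into three regions and bound $\iint|b|\,dy\,ds/s$ on each.

*Region 1: $G(y)>e^{2Ns}$.* Since $s\ge1$, the contribution is at most
$$
\int_{-1}^1\int_Y|v(t,y)|\,\mathbf 1_{\{G(y)>|t|^{-2N}\}}\,dy\,\frac{dt}{|t|}\lesssim\|v\|_{N/(N-1)}\Big(\int_{-1}^1|t|^{-N}|t|^{2N}dt\Big)^{1/N}\lesssim1,
$$
by the inequalities of Hölder and Chebyshev.

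*Region 2: $e^{s/a}<G(y)\le e^{2Ns}$.* For fixed $y$, the variable $s$ lies between $\frac1{2N}\log G(y)$ and $a\log G(y)$. The contribution is at most $\log(2Na)\int_YG\lesssim\log\log n$.

*Region 3: $G(y)\le e^{s/a}$.* Let $m(\lambda)$ be the measure, with respect to $dy\,ds/s$, of the part of this region where $|b|>\lambda$. A subset of $[1,\infty)\times Y$ of Lebesgue measure $\ell$ has $dy\,ds/s$-measure at most $\log(1+\ell)$. So (10) gives $m(\lambda)\le\log(1+C/\lambda)$.

In this region, $|b|>\lambda$ forces $s>a\log\lambda$. Hence (10) also gives $m(\lambda)\lesssim1/(a\lambda\log\lambda)$ for $\lambda>e$, and $m(\lambda)=0$ for $\lambda\ge e^n$. The contribution is therefore
$$
\int_0^\infty m(\lambda)\,d\lambda\lesssim1+\frac1a\int_e^{e^n}\frac{d\lambda}{\lambda\log\lambda}=2 .
$$
This proves (9), and with it Theorem C. ∎

## 7. Proof of Theorem D

**Sufficiency.** Suppose that $I_\lambda(\Delta^2u)\to0$, and let $v\in C_c^\infty$. Since $\iint|\Delta_h^2v|\,|h|^{-N-1}dx\,dh<\infty$, dominated convergence gives $I_\lambda(\Delta^2v)\to0$. Hence $I_\lambda(\Delta^2(u-v))\to0$, and Proposition 2 yields
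$$
\limsup_{\lambda\to0}I_\lambda(\Delta(u-v))\lesssim\|\nabla(u-v)\|_1 .
$$
For $0<s<1$,
$$
I_\lambda(\Delta u)\le\frac{I_{(1-s)\lambda}(\Delta v)}{1-s}+\frac{I_{s\lambda}(\Delta(u-v))}{s}.
$$
Let $\lambda\to0$, using (2) for $v$. Then let $v\to u$ in $W^{1,1}$, and finally let $s\to0$. This gives "$\limsup\le$" in (2). The inequality "$\liminf\ge$" is [1, Theorem 1.1(c)].

**Necessity.** Suppose that (2) holds. Put
$$
G_\delta(x,z)=\frac{\Delta_{\delta z}u(x)}{\delta|z|^{1+\gamma}},\qquad G_0(x,z)=\frac{\nabla u(x)\cdot z}{|z|^{1+\gamma}} .
$$
As $\delta\to0$, we have $G_\delta\to G_0$ in $L^1(\nu_\gamma)$ on each set $\{1/R<|z|<R\}$. Hence $G_\delta\to G_0$ in measure on every set of finite $\nu_\gamma$-measure.

Fix $t>0$ and let $S=\{|G_0|>t\}$. The substitution $h=\delta z$, formula (2) and polar coordinates give
$$
t\,\nu_\gamma\{|G_\delta|>t\}=I_{t\delta^{-\gamma}}(\Delta u)\longrightarrow\frac{\kappa_N}{|\gamma|}\|\nabla u\|_1=t\,\nu_\gamma(S).
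$$
Convergence in measure on $S$ gives $\nu_\gamma(S\cap\{|G_\delta|>t\})\to\nu_\gamma(S)$. It follows that $\nu_\gamma(\{|G_\delta|>t\}\setminus S)\to0$, and therefore $\nu_\gamma\{|G_\delta-G_0|>2t\}\to0$. Thus $G_\delta\to G_0$ in measure on the whole space. Since $\Delta_h^2=\Delta_{2h}-2\Delta_h$,
$$
I_{\delta^{-\gamma}}(\Delta^2u)=\nu_\gamma\{2|G_{2\delta}-G_\delta|>1\}\longrightarrow0 .
$$

**The case $u\in W^{1,1}\cap\dot F^1_{1,\infty}$.** By (6),
$$
|\Delta_h^2u(x)|\le|h|\sum_{i=0}^2H(x+ih),\qquad\text{where }H=CM_r\big(\sup_k|f_k|\big)\in L^1 .
$$
Write
$$
I_{\delta^{-\gamma}}(\Delta^2u)=\int e_\delta(z)\,|z|^{\gamma-N}dz,\qquad e_\delta(z)=\big|\{x:|\Delta^2_{\delta z}u(x)|>\delta|z|^{1+\gamma}\}\big| .
$$
Since $u\in W^{1,1}$, we have $\|\Delta^2_{\delta z}u\|_1=o(\delta)$, so $e_\delta(z)\to0$ for each $z\ne0$. Also $e_\delta(z)\le3\,|\{3H>|z|^\gamma\}|$. This majorant is integrable against $|z|^{\gamma-N}dz$, by the computation in Lemma 1(iii). Dominated convergence gives $I_\lambda(\Delta^2u)\to0$. ∎
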